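\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cc{\mathfrak{c}}
\def\pp{\mathfrak{p}}
\def\Aut{\mathrm{Aut}}
\def\Wh{\mathrm{Wh}}

\begin{document}

\title[Finite complexes with abelian fundamental group]{The classification of $(G,m)$-complexes with abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated infinite abelian group and let $m\geq 2$. We classify up to homotopy the finite complexes of dimension at most $m$ with fundamental group $G$ and $(m-1)$-connected universal cover. For $m=2$, these are all the finite $2$-complexes with fundamental group $G$. We show that the Euler characteristic and the bias are complete invariants, and we count the homotopy types. This extends theorems of Browning and Linnell on finite abelian groups. We then prove that two such complexes which are homotopy equivalent are simple homotopy equivalent, except possibly when $G=\Z\times\Z/q$ and the Euler characteristic is extremal. The exception does occur for every $m\geq 3$. These results are deduced from a computation of the orbits of $SL_N(\Z G)$ on the generating $N$-tuples of a syzygy of $\Z$.
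\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}
Let $G$ be a group and let $m\geq 2$ be an integer. A \emph{$(G,m)$-complex} is a finite connected CW-complex of dimension at most $m$, with fundamental group $G$, whose universal cover is $(m-1)$-connected. Thus a $(G,2)$-complex is just a finite $2$-complex with fundamental group $G$. By a theorem of Whitehead (\cite{Wh}), any two $(G,m)$-complexes become homotopy equivalent after wedging each of them with enough $m$-spheres. The problem is to classify them without adding spheres. For general groups the answer is complicated, since there can be infinitely many homotopy types with the same Euler characteristic, arbitrarily far from the extremal one (\cite{Ni}).

The case of finite abelian groups has been understood for a long time. The $2$-complexes with finite cyclic fundamental group were classified by Dyer and Sieradski (\cite{DS}). Metzler then introduced an invariant, the \emph{bias}, which distinguishes two $2$-complexes with fundamental group $(\Z/5)^3$ and the same Euler characteristic (\cite{Me}, see also \cite{Si} and \cite{SD}). Browning proved that the Euler characteristic and the bias classify the $2$-complexes with finite abelian fundamental group (\cite{Br}), and Linnell treated all dimensions (\cite{Li}). Latiolais showed that for these $2$-complexes, homotopy equivalence implies simple homotopy equivalence (\cite{La}).

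Much less was known for infinite abelian groups. If $G$ is free abelian of rank at most $m$, the module $\pi_m$ is stably free and the classification follows from the theorem of Suslin and Swan on projective modules over Laurent polynomial rings (\cite{Su}, \cite{Sw}). Edwards studied the case $G=\Z\times\Z/n$ and $m=2$ (\cite{Ed}). In general $\pi_m$ is not projective, and cancellation theorems in the style of Bass apply only when the distance of the Euler characteristic from its extremal value is large compared with the Krull dimension of $\Z G$ (see \cite{Dy} for this approach). As far as we know, no classification was available for all the groups $\Z^r$, even for $m=2$.

In this paper we solve the problem for all infinite abelian groups. Write
$$G=\Z^r\times\Z/n_1\times\ldots\times\Z/n_s,\qquad 1<n_1\mid n_2\mid\ldots\mid n_s,$$
and put $q=n_1$ if $s\geq 1$. Let $BG$ be the product of $r$ circles and $s$ infinite lens spaces with its usual cell structure, and let $BG^{(m)}$ be its $m$-skeleton. Denoting by $[x^k]$ the coefficient of $x^k$ in a power series, we set
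$$\mu=[x^m]\,\frac{(1+x)^{r-1}}{(1-x)^{s}},\qquad e=[x^{m-1}]\,\frac{(1+x)^{r-2}}{(1-x)^{s+1}}.$$
For $m=2$, we have $\mu=\binom{r+s}2-r+1$ and $e=r+s-1$. Our proofs only require that $G$ is not finite cyclic, so they also recover the known results on the other finite abelian groups. The main result is the following (Theorems \ref{polarised} and \ref{homotopy} in the text):

\begin{thm*}
Suppose that $G$ is not finite cyclic. Every $(G,m)$-complex $X$ satisfies $(-1)^m\chi(X)\geq\mu$. If the inequality is strict or if $G$ is torsion free, then $X$ is homotopy equivalent to the wedge of $BG^{(m)}$ and $(-1)^m\chi(X)-\mu$ spheres of dimension $m$. If $G$ has torsion, the bias gives a bijection between the homotopy types with $(-1)^m\chi(X)=\mu$ and the group
$$(\Z/q)^\times/\pm((\Z/q)^\times)^e.$$
\end{thm*}

The Whitehead group of an infinite abelian group with torsion is often infinitely generated, because of the Bass Nil groups. Nevertheless, the theorem of Latiolais extends to all these groups but one family (Theorems \ref{simple} and \ref{exception}):

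\begin{thm*}
Suppose that $G$ is not finite cyclic, and let $X$ be a $(G,m)$-complex. Any $(G,m)$-complex homotopy equivalent to $X$ is simple homotopy equivalent to $X$, unless $G=\Z\times\Z/q$ and $(-1)^m\chi(X)=1$. In the latter case and for $m\geq3$, the simple homotopy types of such complexes are the orbits of a finite group acting on $SK_1(\Z G)$. There are infinitely many of them for $q=4$.
\end{thm*}

This leaves one case undecided, namely the simple homotopy types of $2$-complexes with fundamental group $\Z\times\Z/q$ and Euler characteristic $1$ (Remark \ref{open}).

Both theorems come from a result on orbit sets. Let $R=\Z G$ and let $M$ be the $m$-th syzygy of $\Z$ in the resolution given by $BG$. Up to homotopy, the chain complex of a $(G,m)$-complex is described by a surjection $R^N\to M$. The set $Um_N(M)$ of these surjections is an analogue of the set of unimodular rows, and we compute its orbits (Theorem \ref{orbits}):

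\begin{thm*}
Suppose that $G$ is not finite cyclic and that the surjections $R^N\to M$ exist and are not injective. Let $\cc$ be the $(N-1)$-th Fitting ideal of $M$. Then the determinant induces a bijection $Um_N(M)/SL_N(R)\to (R/\cc)^\times$.
\end{thm*}

The closest result of this kind is a theorem of Artamonov on the generating tuples of the augmentation ideal of $\Z[\Z^r]$, which is the first syzygy (\cite{Ar}). Our strategy is as follows. Two surjections differ by a square matrix, which is well defined up to matrices with columns in the kernel $L$ of the first one. We have to make this matrix invertible. Although $L$ is not projective, it becomes free after inverting any one of a few elements of the augmentation ideal. We show in Section \ref{lifting} that a solution modulo a suitable power of such an element can be lifted, provided that stably free modules are free. Dividing by these elements one after the other, we end with a finite ring where the problem is easy.

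\subsection{Conventions}
Rings are commutative and noetherian, and modules are finitely generated. We write the elements of $S^N$ as columns and we identify linear maps with matrices. A matrix is called elementary if it is a product of elementary transvections. From Section \ref{syz} on, $m\geq 2$ and $G$ is as above with $r\geq1$ or $s\geq 2$. We write $G$ multiplicatively, with generators $t_1,\ldots,t_r$ of infinite order and $y_1,\ldots,y_s$ of orders $n_1,\ldots,n_s$. We put $q=0$ if $s=0$. We denote by $T$ the torsion subgroup of $G$, by $\varepsilon:R\to\Z$ the augmentation of $R=\Z G$, and by $I$ its kernel.


\section{A lifting property for matrices}\label{lifting}

\subsection{Stably free modules}
We will use the following special case of the main theorem of Dhorajia and Keshari in \cite{DK}. For Laurent polynomial rings, it goes back to Suslin and Lindel (see the references in \cite{DK}).

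\begin{thm}[Dhorajia--Keshari]\label{dk}
Let $B$ be a ring of dimension at most $1$ and let $S=B[Y_1,\ldots,Y_k,1/(f_1\cdots f_k)]$, where $k\geq0$ and $f_i\in B[Y_i]$. Then the projective $S$-modules of rank at least $2$ are cancellative, and the map $GL_2(S)\to K_1(S)$ is surjective.
\end{thm}

A stably free module of rank $1$ is isomorphic to its determinant, hence is free. Therefore all stably free modules over such a ring $S$ are free.

We also recall two standard facts about a nilpotent ideal $J$ of a ring $S$. A projective module which is free modulo $J$ is free, and a matrix of $SL_\rho(S)$ which is elementary modulo $J$ is elementary. In particular, all the matrices of $SL_\rho(S)$ are elementary if $S_{\mathrm{red}}$ is a finite product of fields and copies of $\Z$.

\subsection{Admissible matrices}
Let $S$ be a ring and let $L\subset S^N$ be a submodule. We denote by $\cc(L)$ the ideal generated by the coordinates of the elements of $L$. Its elements are the finite sums $\sum\lambda_i(v_i)$, where $v_i\in L$ and the $\lambda_i$ are linear forms on $S^N$.

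\begin{defin}
Two matrices $A,A'\in M_N(S)$ are \emph{$L$-equivalent} if the columns of $A-A'$ belong to $L$. A matrix $A$ is \emph{admissible} if
$$AS^N+L=S^N\qquad\text{and}\qquad\det A\equiv 1\bmod\cc(L).$$
The pair $(S,L)$ has the \emph{lifting property} if every admissible matrix is $L$-equivalent to a matrix of determinant $1$.
\end{defin}

Admissibility depends only on the equivalence class of a matrix. If $g$ is $L$-equivalent to the identity, then $gA$ is $L$-equivalent to $A$. For an ideal $J$, we write $(S/J,L)$ for the pair formed by $S/J$ and the image of $L$ in $(S/J)^N$. Admissible matrices remain admissible modulo $J$. Hence, if $(S/J,L)$ has the lifting property, every admissible matrix over $S$ is $L$-equivalent to a matrix whose determinant is congruent to $1$ modulo $J$.

\begin{lem}\label{easy}
The pair $(S,L)$ has the lifting property in each of the following cases:
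\begin{enumerate}[(i)]
\item The ideal $\cc(L)$ is nilpotent.
\item There is a nilpotent ideal $J$ such that $(S/J\cc(L),L)$ has the lifting property.
\item The ring $S$ is artinian.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c=\sum_{i=1}^k\lambda_i(v_i)$, where $v_i\in L$ and each term is nilpotent. We claim that $1+c$ is the determinant of a matrix which is $L$-equivalent to the identity. Indeed, the matrix $1+v_1\lambda_1$ has determinant $d=1+\lambda_1(v_1)$, which is a unit, and
$$d^{-1}(1+c)=1+\sum_{i=2}^k(d^{-1}\lambda_i)(v_i).$$
The claim follows by induction on $k$.

Let $A$ be admissible. In case (i), we have $(\det A)^{-1}=1+c$ with $c\in\cc(L)$. In case (ii), we can suppose that the same holds with $c\in J\cc(L)$. In both cases $c$ is a sum as above, and we multiply $A$ on the left by the matrix given by the claim.

In case (iii), we can suppose that $S$ is local. By (i), we can also suppose that $\cc(L)=S$, so that $\lambda(v)=1$ for some $v\in L$ and some linear form $\lambda$. Over the residue field, the image of $L$ contains a complement to the image of $A$. Adding to $A$ a map which sends the kernel of $A$ isomorphically onto this complement, and lifting to $S$, we see that $A$ is $L$-equivalent to an invertible matrix $A'$. Then $(1+((\det A')^{-1}-1)v\lambda)A'$ has determinant $1$.
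\end{proof}

\subsection{Lifting along a hypersurface}

\begin{defin}
Let $a\in S$. An \emph{$a$-frame} of rank $\rho$ for $L$ is a pair of linear maps $\kappa:S^\rho\to S^N$ and $\lambda:S^N\to S^\rho$ such that
$$aL\subset\kappa(S^\rho)\subset L\qquad\text{and}\qquad\lambda\kappa=a\cdot 1_\rho.$$
\end{defin}

A frame induces a frame of the same rank over any quotient of $S$.

\begin{lem}\label{frame}
Let $u\in S$. If $L_u$ is a free direct summand of rank $\rho$ of $S_u^N$, then $L$ has a $u^k$-frame of rank $\rho$ for some $k\geq1$.
\end{lem}

\begin{proof}
Choose $\kappa:S^\rho\to L$ which becomes an isomorphism over $S_u$. It has a left inverse over $S_u$, which we write $u^{-i}\lambda_0$ with $\lambda_0$ defined over $S$. For $j$ large, $u^j$ kills both $\lambda_0\kappa-u^i$ and $L/\kappa(S^\rho)$. Take $\lambda=u^j\lambda_0$ and $k=i+j$.
\end{proof}

The following proposition is the key step of the paper.

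\begin{prop}\label{key}
Suppose that $L$ has an $a$-frame of rank $\rho\geq1$, that stably free $S$-modules are free, and that $SL_\rho(S)\to SL_\rho(S/a)$ is surjective. If $(S/a,L)$ has the lifting property, then so has $(S,L)$.
\end{prop}

\begin{proof}
Let $(\kappa,\lambda)$ be the frame and let $A$ be admissible. We can suppose that $\det A\equiv1$ modulo $a$. The map
$$\begin{pmatrix}A&\kappa\end{pmatrix}:S^N\oplus S^\rho\to S^N$$
is then surjective. Indeed, $A$ is invertible at the primes containing $a$, while $\kappa$ generates $L$ at the other primes. The kernel is stably free of rank $\rho$, hence free. Choosing a section of this map and a basis of its kernel, we get an invertible matrix
$$H=\begin{pmatrix}P&V\\ Q&W\end{pmatrix}\qquad\text{such that}\qquad\begin{pmatrix}A&\kappa\end{pmatrix}H=\begin{pmatrix}1_N&0\end{pmatrix},$$
where $W$ is of size $\rho\times\rho$. Since $\rho\geq1$, we can rescale the last column so that $\det H=1$. For any $\rho\times N$ matrix $Y$, we have
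$$\begin{pmatrix}A&\kappa\\ -Y&1_\rho\end{pmatrix}H=\begin{pmatrix}1_N&0\\ Q-YP&W-YV\end{pmatrix}.$$
Taking determinants, we obtain
\begin{equation}\label{dets}
\det(A+\kappa Y)=\det(W-YV).
\end{equation}
For $Y=0$, this shows that $\det W\equiv1$ modulo $a$. By hypothesis, there is then a matrix $Z\in M_\rho(S)$ such that $W-aZ\in SL_\rho(S)$.

It remains to find $Y$ with $YV=aZ$. The last $\rho$ rows of $H^{-1}$ give matrices $U_1,U_2$ with $U_1V+U_2W=1_\rho$. Multiplying the relation $AV+\kappa W=0$ by $\lambda$, we find $\lambda AV=-aW$. Therefore
$$(aU_1-U_2\lambda A)V=a(U_1V+U_2W)=a\cdot1_\rho,$$
and we can take $Y=Z(aU_1-U_2\lambda A)$. The matrix $A+\kappa Y$ is $L$-equivalent to $A$, and its determinant is $1$ by (\ref{dets}).
\end{proof}


\section{Generating tuples of syzygies}\label{syz}

\subsection{The standard resolution}
Let $(C,\partial)$ be the cellular chain complex of the universal cover of $BG$. It is a free resolution of $\Z$ over $R$. A cell of $BG$ is a product of cells, one for each generator $z$ of $G$, and we call the dimension of the corresponding factor its \emph{$z$-degree}. The $t_i$-degrees are $0$ or $1$, and the $y_j$-degrees are arbitrary non-negative integers. The differential of a cell is a signed sum of the cells obtained by lowering one degree by $1$. The coefficient is $t_i-1$ if we lower a $t_i$-degree, $y_j-1$ if we lower an odd $y_j$-degree, and
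$$\nu_j=1+y_j+\ldots+y_j^{n_j-1}$$
if we lower an even $y_j$-degree. In particular, the differential of $C\otimes_R\Z/q$ is zero.

The ranks $c_i$ of the modules $C_i$ satisfy $\sum c_ix^i=(1+x)^r(1-x)^{-s}$. Hence
$$\mu=\sum_{i=0}^m(-1)^{m-i}c_i=(-1)^m\chi(BG^{(m)}).$$
Let $M=\ker\partial_{m-1}=\mathrm{im}\,\partial_m$, and let $Um_N(M)$ be the set of surjections $R^N\to M$. The group $GL_N(R)$ acts on it by composition. We put
$$\rho=\mu+N-c_m.$$

\begin{lem}\label{kernel}
Let $\varphi\in Um_N(M)$ and let $L=\ker\varphi$.
\begin{enumerate}[(i)]
\item We have $N\geq c_m$.
\item If $u\in I$ is not nilpotent, $L_u$ is a stably free direct summand of rank $\rho$ of $R_u^N$.
\item If $\rho=0$, then $s=0$ and $L=0$.
\item The ideal $\cc=\cc(L)$ depends only on $N$. If $N>c_m$, then $\cc=R$. If $N=c_m$ and $\rho\geq1$, then $\cc=I+qR$ and thus $R/\cc=\Z/q$.
\end{enumerate}
\end{lem}

\begin{proof}
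Since $M$ is the cokernel of $\partial_{m+1}$, the module $M\otimes_R\Z/q$ is free of rank $c_m$ over the non-zero ring $\Z/q$. This gives (i). As $\Z\otimes_RR_u=0$, the complex
$$0\to L\to R^N\to C_{m-1}\to\ldots\to C_0\to0$$
becomes exact, and hence split, over $R_u$. This gives (ii). If $s\geq1$, then $\mu\geq1$ (the values of $\mu$ are bounded below in the proof of Theorem \ref{simple}). So $\rho=0$ forces $s=0$. Then $R$ is a domain, and (iii) follows from (ii).

By definition, $\cc(L)$ is the $(N-1)$-th Fitting ideal of $M$. It is $R$ if $N>c_m$. If $N=c_m$, it is generated by the entries of $\partial_{m+1}$, which all lie in $I+qR$. Suppose that $\rho\geq1$. If $s=0$, then $\mu=\binom{r-1}m\geq1$ means that $m+1\leq r$, so that every $t_i-1$ occurs as an entry up to sign. If $s\geq1$, then $G$ has at least two generators. There is thus a cell of dimension $m+1$ with $t_i$-degree $1$ for any $i$, and there are such cells with $y_j$-degree $m$ and $m+1$ for any $j$. So all the elements $t_i-1$, $y_j-1$ and $\nu_j$ occur up to sign. They generate $I+qR$.
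\end{proof}

\subsection{The lifting property for the kernel}\label{rings}
We fix $\varphi\in Um_N(M)$ with kernel $L$, and we suppose that $\rho\geq1$. Put $B=\Z T$, so that $R=B[t_1^{\pm1},\ldots,t_r^{\pm1}]$, and let $u_j=t_j-1$ for $1\leq j\leq r$. If $s=0$, let $p=r$. If $s\geq1$, let $p=r+1$ and
$$u_{r+1}=|T|-\sum_{y\in T}y\in B.$$
The elements $u_1,\ldots,u_p$ belong to $I$ and are not nilpotent, and Theorem \ref{dk} applies to the rings $R_{u_j}$. By Lemmas \ref{kernel} and \ref{frame}, the module $L$ has an $a_j$-frame of rank $\rho$ for some power $a_j$ of $u_j$. We set $R_j=R/(a_1,\ldots,a_j)$ for $0\leq j\leq p$.

\begin{lem}\label{quotients}
With the above notation:
\begin{enumerate}[(i)]
\item Stably free $R_j$-modules are free for $0\leq j\leq r$.
\item The reduced ring of $R_p$ is the product of $\Z$ and of finitely many finite fields whose characteristics divide $|T|$. If $s\geq1$, it is also the reduced ring of $B/a_{r+1}$.
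\item The map $SL_\rho(R)\to SL_\rho(R_j)$ is surjective for $0\leq j\leq p$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\leq r$, the quotient of $R_j$ by the nilpotent ideal $(u_1,\ldots,u_j)$ is the ring $B_j=B[t_{j+1}^{\pm1},\ldots,t_r^{\pm1}]$. So (i) follows from Theorem \ref{dk}. Let $g\in SL_\rho(R_j)$ and let $\overline g$ be its image in $SL_\rho(B_j)$, which we view as a subgroup of $SL_\rho(R)$. Then $g\overline g^{-1}\in SL_\rho(R_j)$ is trivial modulo a nilpotent ideal. It is thus elementary and it lifts to $R$. This proves (iii) for $j\leq r$.

Statement (ii) is clear if $s=0$. If $s\geq 1$, the rings $R_p$, $B/a_{r+1}$ and $B/u_{r+1}$ have the same reduced ring. Let $\pp$ be a prime of $B$ containing $u_{r+1}$ but not $I\cap B$. Since $(I\cap B)\sum_{y\in T}y=0$, the ideal $\pp$ contains $\sum_{y\in T}y$, and hence $|T|$. There are finitely many such primes, and they are maximal with finite residue fields. Now (ii) follows from the Chinese remainder theorem. It implies that all the matrices of $SL_\rho(R_p)$ are elementary, which completes the proof of (iii).
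\end{proof}

\begin{thm}\label{liftR}
If $\rho\geq1$, the pair $(R,L)$ has the lifting property.
\end{thm}

\begin{proof}
By Lemma \ref{quotients} and Proposition \ref{key}, the lifting property for $(R_j,L)$ implies the lifting property for $(R_{j-1},L)$. It is therefore enough to treat the ring $S=R_p$. If $s=0$ and $N=c_m$, then $\cc=I$ is nilpotent in $S$ and we conclude by Lemma \ref{easy} (i).

In the other cases, $\cc$ contains a positive integer $n$. We choose $n$ divisible by $|T|$ and by the order of the torsion subgroup of $\Z^N/\varepsilon(L)$. Let $J$ be the nilradical of $S$ and let $S'=S/J\cc$. By Lemma \ref{easy} (ii), it suffices to prove that $(S',L)$ has the lifting property. Since $n\in\cc$, we have
$$S'[1/n]=S_{\mathrm{red}}[1/n]=\Z[1/n].$$
The image of $L$ in $\Z[1/n]^N$ generates $\varepsilon(L)[1/n]$, which is a free direct summand by the choice of $n$. It is not zero, because its coordinates generate an ideal containing $n$. By Lemma \ref{frame}, the image of $L$ in $(S')^N$ has an $a$-frame of positive rank for some power $a$ of $n$.

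The ring $S'$ is a finitely generated $\Z$-module, so its stably free modules are free by Theorem \ref{dk}. The ring $S'/a$ is finite. Its matrices of determinant $1$ are thus elementary and lift to $S'$, and $(S'/a,L)$ has the lifting property by Lemma \ref{easy} (iii). We conclude by applying Proposition \ref{key} once more.
\end{proof}

\subsection{The orbit set}
Let $\varphi,\psi\in Um_N(M)$ and let $L=\ker\varphi$. There is a matrix $A$ with $\psi=\varphi A$, and it is unique up to $L$-equivalence. We denote by $\delta(\varphi,\psi)$ the class of $\det A$ in $R/\cc$. Since $AR^N+L=R^N$, this class is a unit. It is clear that $\delta(\varphi,\psi')=\delta(\varphi,\psi)\delta(\psi,\psi')$ for any third surjection $\psi'$.

\begin{thm}\label{orbits}
Let $\varphi\in Um_N(M)$ and suppose that $\rho\geq1$. Then $\delta(\varphi,\_\,)$ induces a bijection
$$Um_N(M)/SL_N(R)\to(R/\cc)^\times.$$
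\end{thm}

\begin{proof}
Suppose that $\delta(\psi,\psi')=1$ and write $\psi'=\psi A$. Then $A$ is admissible for $\ker\psi$. By Theorem \ref{liftR}, we have $\psi'=\psi A'$ for some $A'\in SL_N(R)$. So the map is injective.

To prove that it is surjective, we can suppose that $N=c_m$ and $\varphi=\partial_m$. If $s=0$, then $(R/\cc)^\times=\{\pm1\}$ and it suffices to change the sign of a basis vector. Suppose that $s\geq1$. As $G$ has at least two generators, there is an $m$-cell $\sigma$ of odd $y_1$-degree. For a positive integer $w$ prime to $q$, let
$$\theta_w=1+y_1+\ldots+y_1^{w-1},$$
and let $\varphi_w$ be obtained from $\partial_m$ by multiplying the image of $\sigma$ by $\theta_w$. The cokernel of $\varphi_w:R^N\to M$ is generated by $\partial\sigma$ and is killed by $\theta_w$. It is also killed by $\nu_1$, as one sees from the boundary of the cell obtained by raising the $y_1$-degree of $\sigma$. Now $\theta_w$ is a unit modulo $\nu_1$: if $w'>0$ and $ww'\equiv1$ modulo $q$, then $\theta_w$ divides $\theta_{ww'}\equiv1$. Hence $\varphi_w$ is surjective, and $\delta(\partial_m,\varphi_w)=w$.
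\end{proof}

\subsection{The stabilizer}
Let $\varphi\in Um_N(M)$ and let $\Gamma$ be the group of matrices $g\in GL_N(R)$ such that $\varphi g=\varphi$. We compute the image of $\Gamma$ in the Whitehead group $\Wh(G)=K_1(R)/\pm G$. Recall that $K_1(R)=R^\times\oplus SK_1(R)$.

\begin{prop}\label{stabilizer}
If $\rho\geq2$, the map $\Gamma\to\Wh(G)$ is surjective. If $\rho=1$ and $r\geq1$, its image is $R^\times/\pm G$.
\end{prop}

\begin{proof}
Suppose first only that $\rho\geq1$, and let $v\in R^\times$. Up to sign we have $\varepsilon(v)=1$, so that $v\equiv1$ modulo $\cc$. The matrix $A=\mathrm{diag}(v^{-1},1,\ldots,1)$ is admissible. By Theorem \ref{liftR}, it is $L$-equivalent to some $A'\in SL_N(R)$. Then $A'A^{-1}$ belongs to $\Gamma$ and has determinant $v$. So every unit is, up to sign, the determinant of an element of $\Gamma$.

Suppose that $\rho\geq2$. It remains to prove that the image of $\Gamma$ in $K_1(R)$ contains $SK_1(R)$. Let $(\kappa,\lambda)$ be the $a_j$-frame of Section \ref{rings} and let $h\in SL_2(R)$ be congruent to the identity modulo $a_j$. Write $h\oplus1_{\rho-2}=1+a_jZ$ and put $g=1+\kappa Z\lambda$. For any two rectangular matrices $U$ and $V$, the matrix $1+UV$ is invertible if and only if $1+VU$ is, and they have the same class in $K_1$. Hence $g$ is invertible and has the same class as $1+\lambda\kappa Z=1+a_jZ$. Moreover $g\in\Gamma$. Since elementary matrices lift, the image of $\Gamma$ thus contains the class of any matrix of $SL_2(R)$ which is elementary modulo one of the $a_j$.

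By Theorem \ref{dk}, any element of $SK_1(R)$ is the class of some $h\in SL_2(R)$. Let $h_j$ be obtained from $h$ by setting $t_1=\ldots=t_j=1$. Then
$$h=(h_0h_1^{-1})(h_1h_2^{-1})\cdots(h_{r-1}h_r^{-1})h_r.$$
The factor $h_{j-1}h_j^{-1}$ is trivial modulo $u_j$, hence elementary modulo $a_j$. The last factor $h_r$ belongs to $SL_2(B)$. It is elementary if $s=0$, and it is elementary modulo $a_{r+1}$ if $s\geq1$ by Lemma \ref{quotients} (ii). This proves the first assertion.

Suppose now that $\rho=1$ and $r\geq1$, and let $u=t_1-1$. Over $R_u$, an element $g\in\Gamma$ preserves the free summand $L_u$ of rank $1$ and acts trivially on the quotient. So $g$ and $\det g$ have the same class in $K_1(R_u)$, and it suffices to show that $K_1(R)\to K_1(R_u)$ is injective. Write $R=\Lambda[t_1^{\pm1}]$ and let $R'=\Lambda[t_1]=\Lambda[u]$. Since $R'/u^k=R/u^k$ for all $k$, the two rings have the same category $\mathcal H$ of modules of finite projective dimension killed by a power of $u$. We get two localization sequences (\cite[Chapter V, \S7]{We2})
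$$K_1(\mathcal H)\to K_1(R')\to K_1(R'_u),\qquad K_1(\mathcal H)\to K_1(R)\to K_1(R_u),$$
and the first one maps to the second. The map $K_1(\Lambda[u])\to K_1(\Lambda[u^{\pm1}])$ is injective by the fundamental theorem (\cite[Chapter III, \S3]{We2}). Hence $K_1(\mathcal H)\to K_1(R')$ is zero, and so is $K_1(\mathcal H)\to K_1(R)$.
\end{proof}


\section{The homotopy classification}

\subsection{Algebraic complexes}
A $(G,m)$-complex is \emph{polarised} if an isomorphism of its fundamental group with $G$ has been chosen. A map of polarised complexes is required to induce the identity of $G$. An \emph{algebraic $m$-complex} is a complex $F$ of free $R$-modules in degrees $0,\ldots,m$, with an isomorphism $H_0(F)\simeq\Z$ and with $H_i(F)=0$ for $0<i<m$. Chain maps between algebraic $m$-complexes are required to induce the identity of $\Z$. The cellular chains on the universal cover of a polarised complex $X$ form an algebraic $m$-complex $F(X)$. The next two lemmas are standard (see for instance \cite{Dy}), and we include the proofs for convenience.

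\begin{lem}\label{realize}
Let $f,f':F\to F'$ be chain maps of algebraic $m$-complexes. Then $f'$ is chain homotopic to a map which agrees with $f$ in degrees less than $m$. If $X$ and $Y$ are polarised complexes, every chain map $F(X)\to F(Y)$ is chain homotopic to one induced by a cellular map $X\to Y$.
\end{lem}

\begin{proof}
As $F'$ is exact in degrees $0<i<m$, there are maps $h_i:F_i\to F'_{i+1}$ for $i<m$ such that $f'-f=\partial h+h\partial$ in degrees less than $m$. We put $h_m=0$ and replace $f'$ by $f'-\partial h-h\partial$.

Since $\pi_i(Y)=0$ for $1<i<m$, there is a cellular map $X\to Y$ of polarised complexes. By the first assertion, we can suppose that the given chain map differs from the induced one by a homomorphism $F(X)_m\to H_m(F(Y))=\pi_m(Y)$. We modify the map on each $m$-cell by the corresponding element of $\pi_m(Y)$.
\end{proof}

By Whitehead's theorem, two polarised complexes are therefore homotopy equivalent if and only if their algebraic complexes are. For $\varphi\in Um_N(M)$, we denote by $C(\varphi)$ the algebraic $m$-complex
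$$R^N\stackrel{\varphi}{\longrightarrow}C_{m-1}\longrightarrow\ldots\longrightarrow C_0.$$
It satisfies $(-1)^m\chi(C(\varphi))=\rho$.

\begin{lem}\label{normal}
Every algebraic $m$-complex $F$ is chain homotopy equivalent to $C(\varphi)$ for some $\varphi\in Um_N(M)$, where $N=c_m+(-1)^m\chi(F)-\mu$.
\end{lem}

\begin{proof}
Let $f$ be a chain map from the truncation $C_{\leq m-1}$ to $F$ which induces the identity of $\Z$. Its mapping cone is a complex of free modules in degrees $0,\ldots,m$, and it is exact in degrees less than $m$. Its top homology
$$P=\{(x,z)\in F_m\oplus C_{m-1}\mid\partial x+f(z)=0,\ \partial z=0\}$$
is thus stably free, and hence free by Theorem \ref{dk}. The projection $\varphi:P\to M$ sending $(x,z)$ to $z$ is surjective, because $H_{m-1}(F)=0$. We extend $f$ to a chain map $C(\varphi)\to F$ by sending $(x,z)$ to $-x$. This map is an isomorphism on homology, and therefore a homotopy equivalence. The value of $N$ is obtained by comparing Euler characteristics.
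\end{proof}

In particular, $(-1)^m\chi(F)\geq\mu$ by Lemma \ref{kernel} (i). We say that $F$ is \emph{minimal} if equality holds, and we use the same word for $(G,m)$-complexes.

\subsection{The bias}
Suppose that $s\geq1$ and let $F$ be a minimal algebraic $m$-complex. Choose a chain map $f:F\to C_{\leq m}$. It induces a homomorphism
$$H_m(F\otimes_R\Z)\to H_m(C_{\leq m}\otimes_R\Z).$$
These are free abelian groups of the same rank, since the two complexes have the same Euler characteristic and the same homology in lower degrees. Following Metzler (\cite{Me}), we define the \emph{bias} $\beta(F)$ to be the determinant of this homomorphism, taken modulo $q$ and up to sign.

Two choices of $f$ are homotopic as maps to $C$. The induced homomorphisms thus differ by one which factors through $\varepsilon(\partial_{m+1})$, and the latter is divisible by $q$. It follows that $\beta(F)$ is well defined and is invariant under chain homotopy equivalence.

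If $F=C(\varphi)$ with $\varphi=\partial_mA$, we can take $f$ equal to $A$ in degree $m$ and to the identity in lower degrees. The maps $\varepsilon(\varphi)$ and $\varepsilon(\partial_m)$ have the same image, and $\varepsilon(A)$ induces the identity on it. Hence $\varepsilon(A)$ has the same determinant as its restriction to the kernels, and we get
\begin{equation}\label{biasdelta}
\beta(C(\varphi))=\pm\delta(\partial_m,\varphi)\in(\Z/q)^\times/\{\pm1\}.
\end{equation}
For a minimal polarised complex $X$, we write $\beta(X)=\beta(F(X))$.

\begin{thm}\label{polarised}
Let $X$ be a polarised $(G,m)$-complex and let $k=(-1)^m\chi(X)-\mu$. Then $k\geq0$. If $k>0$ or $s=0$, then $X$ is homotopy equivalent, as a polarised complex, to the wedge of $BG^{(m)}$ and $k$ spheres of dimension $m$. If $s\geq1$, the bias induces a bijection between the homotopy types of minimal polarised complexes and $(\Z/q)^\times/\{\pm1\}$.
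\end{thm}

\begin{proof}
We have already seen that $k\geq0$. Let $X$ and $Y$ have the same Euler characteristic. By Lemma \ref{normal}, their algebraic complexes are equivalent to $C(\varphi)$ and $C(\psi)$ for some $\varphi,\psi\in Um_N(M)$, where $N=c_m+k$. By Lemma \ref{realize}, the complexes $X$ and $Y$ are homotopy equivalent as soon as $\varphi$ and $\psi$ are in the same orbit under $GL_N(R)$.

If $\rho=0$, this holds because $\varphi$ and $\psi$ are isomorphisms. If $\rho\geq1$, Theorem \ref{orbits} shows that it holds whenever $\delta(\varphi,\psi)=\pm1$. This condition is automatic if $k>0$, since then $R/\cc=0$, and if $k=s=0$, since then $R/\cc=\Z$. In the remaining case, it means that $\beta(X)=\beta(Y)$ by (\ref{biasdelta}).

It remains to realize all the values of the bias. We realize the complexes $C(\varphi_w)$ from the proof of Theorem \ref{orbits}. If $m\geq3$, then $\pi_{m-1}(BG^{(m-1)})=M$ by the Hurewicz theorem. For any $\varphi\in Um_N(M)$, attaching $N$ cells to $BG^{(m-1)}$ along $\varphi$ gives a $(G,m)$-complex $X_\varphi$ with $F(X_\varphi)=C(\varphi)$.

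If $m=2$, we use twisted presentations as in \cite{Me} and \cite{Si}. The complex $BG^{(2)}$ corresponds to the presentation of $G$ whose relators are the $y_j^{n_j}$ and the commutators of pairs of generators. The cell $\sigma$ corresponds to $[y_1,z]$ for some other generator $z$. Replace this relator by $[y_1^w,z]$. The group is unchanged, because $y_1$ is a power of $y_1^w$ modulo $y_1^q$. The two Fox derivatives of the new relator in $R$ are $\theta_w(1-z)$ and $y_1^w-1=\theta_w(y_1-1)$. So the algebraic complex of the new presentation is $C(\varphi_w)$.
\end{proof}

\subsection{The action of $\Aut(G)$}
Suppose that $s\geq1$. An automorphism $\alpha$ of $G$ is induced by a cellular self-map of $BG$. Let $D(\alpha)\in(\Z/q)^\times/\{\pm1\}$ be the determinant of this map on $H_m(BG^{(m)};\Z)$. Composing the polarisation of a minimal complex with $\alpha$ multiplies its bias by $D(\alpha)$. In particular, $D$ is a homomorphism.

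\begin{prop}\label{image}
The image of $D$ is the subgroup of $e$-th powers.
\end{prop}

\begin{proof}
Let $d_i$ be the determinant of the self-map on the group $C_i\otimes_R\Z$ of cellular $i$-chains. Modulo $q$, it is the determinant of $\alpha$ on the free $\Z/q$-module $H_i(G;\Z/q)=C_i\otimes_R\Z/q$. In particular, $d_i$ is prime to $q$ and is not zero. Over $\Q$, the alternating product of the determinants of an automorphism of a finite complex can be computed on homology. Since $\alpha$ acts with determinant $\pm1$ on $H_i(BG^{(m)};\Q)=H_i(G;\Z)\otimes\Q$ for $i<m$, we get
\begin{equation}\label{formula}
D(\alpha)=\pm\prod_{i=0}^m\det\big(\alpha\mid H_i(G;\Z/q)\big)^{(-1)^{m-i}}.
\end{equation}

Consider the automorphisms which fix all the generators but one, say $z$. We call such an automorphism a \emph{scaling} if it sends $z$ to a power $z^w$, and a \emph{transvection} if it sends $z$ to $z(z')^k$ for some other generator $z'$. These automorphisms generate $\Aut(G)$. This is clear for the subgroups $GL_r(\Z)$ and $\mathrm{Hom}(\Z^r,T)$. For $\Aut(T)$, we can treat one primary component at a time and use Gaussian elimination. Indeed, the endomorphism ring of a primary cyclic group is local, so one of the terms of the sum $\sum_j(\alpha^{-1})_{1j}\alpha_{j1}=1$ is a unit. After at most one transvection, the entry $\alpha_{11}$ is then a unit, and we use it to clear the first row and column.

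A transvection acts trivially on the subgroup $Z$ generated by $z'$ and on $G/Z$. The Hochschild--Serre spectral sequence of $Z\subset G$ with coefficients in $\Z/q$ degenerates by the K\"unneth formula, and its terms are free $\Z/q$-modules. Hence $H_i(G;\Z/q)$ has a stable filtration with free quotients on which the transvection acts as the identity. By (\ref{formula}), transvections are in the kernel of $D$. So are the scalings $t_i\mapsto t_i^{-1}$, which act on homology by diagonal matrices with entries $\pm1$.

The scaling $y_j\mapsto y_j^w$ acts on $H_k(\Z/n_j;\Z/q)=\Z/q$ as multiplication by $w^{\lceil k/2\rceil}$. By the K\"unneth formula, its determinant on $H_i(G;\Z/q)$ is $w^{e_i}$, where
$$\sum_ie_ix^i=\frac{(1+x)^r}{(1-x)^{s-1}}\sum_k\lceil k/2\rceil x^k=\frac{x(1+x)^{r-1}}{(1-x)^{s+1}}.$$
Dividing by $1+x$ and taking the coefficient of $x^m$, we find $\sum_{i\leq m}(-1)^{m-i}e_i=e$. So $D$ sends this scaling to $w^e$. For $j=1$, the integer $w$ can represent any unit of $\Z/q$.
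\end{proof}

The homotopy types of $(G,m)$-complexes are the orbits of $\Aut(G)$ on the polarised homotopy types. Combining Theorem \ref{polarised} and Proposition \ref{image}, we get:

\begin{thm}\label{homotopy}
If $s\geq1$, the bias induces a bijection between the homotopy types of minimal $(G,m)$-complexes and $(\Z/q)^\times/\pm((\Z/q)^\times)^e$.
\end{thm}

\begin{cor}
Every finite $2$-complex with fundamental group $\Z^r$ is homotopy equivalent to the wedge of the $2$-skeleton of the $r$-torus and some $2$-spheres. There are exactly two homotopy types of finite $2$-complexes with fundamental group $\Z^2\times\Z/5$ and Euler characteristic $2$. They are given by the presentations
$$\langle t_1,t_2,y\mid y^5,\ [t_1,t_2],\ [y,t_1],\ [y^w,t_2]\rangle,\qquad w=1,2.$$
\end{cor}

\begin{proof}
The first assertion is contained in Theorem \ref{polarised}. For the second one, we have $\mu=e=2$, and the squares in $(\Z/5)^\times$ are $\pm1$.
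\end{proof}


\section{The simple homotopy classification}

\subsection{Torsions of self-equivalences}
We refer to \cite{Co} for the basic properties of the Whitehead torsion $\tau$. We will use that chain homotopic equivalences have the same torsion, and that $\tau(hf)=\tau(h)+h_*\tau(f)$.

\begin{thm}\label{simple}
Let $X$ be a $(G,m)$-complex. Suppose that $(r,s)\neq(1,1)$ or that $X$ is not minimal. Then every element of $\Wh(G)$ is the torsion of a self-equivalence of $X$ inducing the identity on $\pi_1$. Consequently, every finite complex homotopy equivalent to $X$ is simple homotopy equivalent to $X$.
\end{thm}

\begin{proof}
If $s=0$, then $\Wh(G)=0$ by \cite{BHS}. Suppose that $s\geq1$. The definition of $\mu$ gives $\mu\geq r$ if $r\geq2$, $\mu\geq m+1$ if $r=1$ and $s\geq2$, and $\mu\geq\lfloor m/2\rfloor+1$ if $r=0$. If $r=s=1$, then $\mu=1$. Our hypothesis thus implies that $\rho=(-1)^m\chi(X)$ is at least $2$.

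Choose a chain homotopy equivalence between $F(X)$ and some $C(\varphi)$. An element $g$ of the stabilizer $\Gamma$ of $\varphi$ defines an automorphism of $C(\varphi)$, equal to the identity in degrees less than $m$. Its torsion is $(-1)^m[g]$. Conjugating by the chosen equivalence, we get a self-equivalence of $F(X)$ with the same torsion, and we realize it by Lemma \ref{realize}. The first assertion now follows from Proposition \ref{stabilizer}. If $f:Y\to X$ is a homotopy equivalence and $h$ is such a self-equivalence with $\tau(h)=-\tau(f)$, then $hf$ is simple.
\end{proof}

This has a consequence for $4$-manifolds. The \emph{double} of a finite $2$-complex is the boundary of a smooth regular neighbourhood of an embedding of the complex in $\R^5$ (see \cite{KS} and \cite{HN}).

\begin{cor}
Let $X$ and $Y$ be homotopy equivalent finite $2$-complexes whose fundamental group is infinite abelian and is not of the form $\Z\times\Z/q$ with $q\geq2$. Then their doubles are homeomorphic. In particular, the double of a finite $2$-complex with fundamental group $\Z^r$ is determined up to homeomorphism by $r$ and by its Euler characteristic.
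\end{cor}

\begin{proof}
Simple homotopy equivalent $2$-complexes have $s$-cobordant doubles (\cite[p.~15]{KS}), and the topological $s$-cobordism theorem holds in dimension $4$ for finitely generated abelian fundamental groups (\cite{FQ}). For the last assertion, use Theorem \ref{polarised} and the fact that the double of $X$ has Euler characteristic $2\chi(X)$.
\end{proof}

\subsection{The case $G=\Z\times\Z/q$}
The hypothesis of Theorem \ref{simple} cannot be removed, as the following result shows.

\begin{thm}\label{exception}
Let $G=\Z\times\Z/q$ with $q\geq2$, let $m\geq3$ and let $X$ be a minimal $(G,m)$-complex. The simple homotopy types of $(G,m)$-complexes homotopy equivalent to $X$ are in bijection with the orbits of an action of a subgroup of the finite group $\Aut(G)$ on the set $SK_1(R)$. For $q=4$, there are infinitely many of them.
\end{thm}

\begin{proof}
Here $c_m=2$ and $\rho=\mu=1$. We can suppose that $X=X_\varphi$ for some $\varphi\in Um_2(M)$. The group $\mathcal E$ of homotopy classes of self-equivalences of $X$ acts on the set $\Wh(G)$ by $h\cdot x=\tau(h)+h_*x$. The orbit of the torsion of a homotopy equivalence $Y\to X$ depends only on $Y$, and it is a complete invariant of the simple homotopy type of $Y$.

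Every orbit occurs. Indeed, for $g\in GL_2(R)$, the matrix $g$ defines an isomorphism $C(\varphi g)\to C(\varphi)$ with torsion $(-1)^m[g]$. It is realized by a homotopy equivalence $X_{\varphi g}\to X$, and $GL_2(R)\to\Wh(G)$ is surjective by Theorem \ref{dk}.

Let $\mathcal E_0$ be the kernel of $\mathcal E\to\Aut(G)$. By Lemma \ref{realize}, the chain map of an element of $\mathcal E_0$ is homotopic to one which is the identity in degrees less than $m$. Its component $g$ in degree $m$ satisfies $\varphi g=\varphi$ and is bijective on $\ker\varphi$, so that $g\in\Gamma$. Conversely, every element of $\Gamma$ is obtained in this way. By Proposition \ref{stabilizer}, the group $\mathcal E_0$ therefore acts on $\Wh(G)$ through the group of all translations by elements of $R^\times/\pm G$. The set of its orbits is $SK_1(R)$, on which $\mathcal E/\mathcal E_0$ acts. This proves the first assertion.

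By the fundamental theorem, $SK_1(R)$ contains $NK_1(\Z[\Z/q])$. This group is infinite for $q=4$ (\cite{We1}).
\end{proof}

\begin{rem}\label{open}
For $m=2$, the same argument shows that the simple homotopy types of minimal $2$-complexes in a given homotopy type inject into such a set of orbits. We do not know which orbits occur. The difficulty is that two relators which generate the relation module of $\Z\times\Z/q$ might a priori present a larger group.
\end{rem}


\end{document}
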